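\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{claim}{Claim}
\newtheorem{prb}[thm]{Problem}
\newtheorem*{prob}{Problem}

\numberwithin{equation}{section}

\def\es{\varnothing}
\def\gen#1{\langle{#1}\rangle}
\def\pre#1#2{\langle{#1}\,|\,{#2}\rangle}
\DeclareMathOperator\Mon{Mon}
\DeclareMathOperator\Gp{Gp}
\DeclareMathOperator\Rat{Rat}
\DeclareMathOperator\nf{nf}

\begin{document}

\title[Membership problems for special monoids]%
{Membership problems for special monoids and their groups of units}
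\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monoid is special if it is defined by relations of the form $w=1$. We prove
that the rational subset membership problem of a finitely presented special
monoid is equivalent, under polynomial-time Turing reductions, to that of its
group of units. We also prove that the rational subsets of the monoid form a
Boolean algebra if and only if those of the group do. As an application, a
one-relation monoid with a non-identity idempotent has decidable rational subset
membership problem exactly when all of its finitely generated subgroups do. For
the submonoid membership problem we obtain a dichotomy. If every right unit is a
unit, the problem is equivalent to submonoid membership in the group of units;
otherwise it is equivalent to rational subset membership in that group. It
follows that, unlike the word problem, the submonoid membership problem of a
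special monoid does not always reduce to the same problem for its group of units.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A monoid is called \emph{special} if it has a presentation in which each defining
relation has the form $w=1$. Groups, free monoids and the bicyclic monoid
$\Mon\pre{b,c}{bc=1}$ are all special. The systematic study of this class began
with Adjan \cite{Adj}, who solved the word problem for $\Mon\pre{A}{w=1}$ by
reducing it to the word problem for the group of units, which he showed to be a
one-relator group. Makanin \cite{Mak} then reduced the word and divisibility
problems of every finitely presented special monoid to the word problem of its
group of units; a proof by string rewriting was given by Zhang \cite{Zh2}.

These theorems suggest that a special monoid should be no more complicated than
its group of units. This has been borne out for the conjugacy problem \cite{Zh1},
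for homological finiteness properties \cite{GS}, and for the language-theoretic
complexity of the word problem \cite{NB}. Two of the most studied generalisations
of the word problem are missing from this list, namely membership in finitely
generated submonoids and membership in rational subsets (see \cite{Loh} for a
survey in the case of groups).

\begin{prob}
Let $M$ be a finitely presented special monoid whose group of units has decidable
rational subset membership problem. Must the same be true of $M$? What is the
answer for the submonoid membership problem?
\end{prob}

\noindent
To our knowledge both questions have been open. Rational subset membership is
decidable in free groups by a theorem of Benois \cite{Be}, and her method extends
to monoids given by finite confluent special rewriting systems \cite{BO}. The
rational subsets of the bicyclic monoid were described by Render and Kambites
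\cite{RK}. The strongest earlier result that we know of is due to Nyberg-Brodda
\cite{NB}: a finitely presented special monoid with \emph{virtually free} group
of units has decidable rational subset membership problem. It is obtained by
showing that the words representing any given element form a context-free
language, and this property fails for all other groups of units. In the negative
direction, Foniqi, Gray and Nyberg-Brodda \cite{FGN} showed that submonoid
membership can be undecidable in a monoid $\Mon\pre{A}{w=1}$. In their examples
the problem is already undecidable in the group of units.

We answer both questions, and the answers are different. For rational subsets the
answer is positive, with no further hypothesis on the monoid or the group
(Theorem~\ref{thm:rat}). The main step is to show that a rational subset of $M$
meets the group of units $U$ in a rational subset of $U$. The difficulty is that a
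word representing a unit need not be a product of the finitely many words which
generate $U$. Such words can be nested inside one another to any depth, and
whether a nested word represents a unit depends on equalities in $U$. We show that
only finitely many elements of $U$ matter in these equalities, so that all the
nesting can be recorded by adding finitely many transitions to an automaton. The
same construction shows that the rational subsets of $M$ are closed under
complement precisely when those of $U$ are (Theorem~\ref{thm:bool}).

For submonoids the answer depends on whether $M$ has a right invertible element
that is not invertible (Theorem~\ref{thm:sub}). If it does not, then the submonoid
membership problems of $M$ and $U$ are equivalent. If it does, then the submonoid
membership problem of $M$ is equivalent to the \emph{rational subset} membership
problem of $U$. Bodart \cite{Bod} has shown that these two problems can differ for
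a nilpotent group, and so the second question has a negative answer
(Theorem~\ref{thm:undec}).

Several of our tools come from earlier work. The normal form in
Proposition~\ref{pro:nf} is due to Otto and Zhang \cite{OZ}, and
Lemma~\ref{lem:minimal} is a variant of the description of invertible words in
\cite{NB}; we include short proofs of both. Adding transitions to an automaton
until it stabilises is the method of Benois, and it was combined with membership
tests in subgroups by Kambites, Silva and Steinberg \cite{KSS}. The idea of coding
the states of an automaton into the generators of a submonoid was used by Lohrey
and Steinberg \cite{LS2} for groups with infinitely many ends.

Section~\ref{sec:prelim} fixes notation and lists the results that we quote.
Section~\ref{sec:factor} develops the combinatorics of invertible words. Rational
subsets are treated in Section~\ref{sec:rat}, with applications to one-relation
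monoids in Section~\ref{sec:appl}. Submonoids are treated in
Section~\ref{sec:sub}, and the counterexample is given in Section~\ref{sec:undec}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Words and presentations}

We write $A^*$ for the free monoid on an alphabet $A$, and $u\equiv v$ when the
words $u$ and $v$ are identical. A \emph{factor} of a word is a block of
consecutive letters, and we usually have a particular occurrence of it in mind.
Outside Section~\ref{sec:appl}, $M$ always denotes a special monoid
$$
M=\Mon\pre{A}{r_1=1,\dots,r_k=1},
$$
where $A$ is finite and the \emph{relators} $r_i$ are non-empty words. The element
of $M$ represented by $w\in A^*$ is denoted by $[w]$. Thus $[w]=[w']$ if and only
if $w'$ can be obtained from $w$ by inserting and deleting relators.

We denote the group of units of $M$ by $U$. A word $w$ is called
\emph{invertible}, \emph{right invertible} or \emph{left invertible} if $[w]$ has
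that property. Prefixes of invertible words are right invertible, and suffixes of
invertible words are left invertible. A word that is both left and right
invertible is invertible. If two of the words $x$, $y$, $xy$ are invertible, then
so is the third.

\subsection{Rational subsets and decision problems}

Let $N$ be a monoid generated by a finite set $X$. A subset of $N$ is
\emph{rational} if it is the image of a regular language over $X$. Equivalently,
it can be built from finite subsets of $N$ using unions, products and the
operation $Y\mapsto\Mon\gen{Y}$ of generating a submonoid. The family of rational
subsets is denoted by $\Rat(N)$. Algorithms receive rational subsets in the form
of non-deterministic finite automata. We consider three problems for a fixed
monoid $N$.

\begin{itemize}
\item The \emph{submonoid membership problem}: given a finite set $Y\subseteq N$
and $g\in N$, decide whether $g\in\Mon\gen{Y}$.
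\item The \emph{rational subset membership problem}: given $R\in\Rat(N)$ and
$g\in N$, decide whether $g\in R$.
\item The \emph{rational intersection problem}: given $R,R'\in\Rat(N)$, decide
whether $R\cap R'\neq\es$.
\end{itemize}

\noindent
Each is a special case of the next, and the choice of $X$ is immaterial. If $N$ is
a group, then the third problem reduces to the second in polynomial time, because
$R\cap R'\neq\es$ if and only if $1\in R(R')^{-1}$. A problem \emph{reduces} to
another if it is decidable with an oracle for the other, and two problems are
\emph{equivalent} if each reduces to the other.

Since $\Rat(N)$ is closed under finite unions, it is a Boolean algebra as soon as
it is closed under complement. We call it an \emph{effective} Boolean algebra if
an automaton for $N\setminus R$ can be computed from one for $R$. In that case the
three problems above are decidable, as is equality of rational subsets, since an
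automaton defines the empty set exactly when it accepts no word.

\subsection{Results on groups}

The proofs of Theorems~\ref{thm:rat}, \ref{thm:bool} and \ref{thm:sub} are
self-contained. For the applications we shall quote the following facts.

\begin{thm}\label{thm:groups}
\leavevmode
\begin{itemize}
\item[(i)] The rational subsets of a finitely generated virtually free group form
an effective Boolean algebra \emph{(\cite{Be,Sen})}.
\item[(ii)] If $F$ is a free group of finite rank, then $F\times\mathbb{Z}$ has
decidable rational subset membership problem \emph{(\cite{LS1})}. Decidability of
this problem passes from a subgroup of finite index to the whole group
\emph{(\cite{Gru}; see also \cite{Loh})}.
\item[(iii)] There is a finitely generated nilpotent group with decidable
submonoid membership problem and undecidable rational subset membership problem
\emph{(\cite{Bod})}.
\end{itemize}
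\end{thm}

\section{Canonical factorisations and minimal words}
\label{sec:factor}

Our starting point is the overlap argument of Adjan.

\begin{lem}\label{lem:overlap}
If the words $xy$ and $yz$ are invertible, then so are $x$, $y$ and $z$.
\end{lem}

\begin{proof}
The word $y$ is left invertible as a suffix of $xy$, and right invertible as a
prefix of $yz$. So $y$ is invertible, and hence so are $x$ and $z$.
\end{proof}

Say that an occurrence of a letter in a word $w$ is \emph{covered in $w$} if it
lies in an invertible factor of $w$. By Lemma~\ref{lem:overlap}, the union of two
overlapping or adjacent invertible factors is invertible. So each maximal block of
covered letters is an invertible word, and we obtain the \emph{canonical
factorisation}
$$
w\equiv u_0a_1u_1\dots a_nu_n,
$$
in which $a_1,\dots,a_n$ are the letters that are not covered and the words $u_i$
are invertible, possibly empty. The \emph{normal form} of $w$ is the sequence
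$$
\nf(w)=([u_0],a_1,[u_1],\dots,a_n,[u_n]).
$$

\begin{pro}[Otto and Zhang \cite{OZ}]\label{pro:nf}
For $w,w'\in A^*$ we have $[w]=[w']$ if and only if $\nf(w)=\nf(w')$.
\end{pro}

\begin{proof}
The product of the entries of $\nf(w)$ is $[w]$, which gives one implication. For
the other we may assume that $w\equiv xy$ and $w'\equiv xry$, where $r$ is a
relator. All letters of $r$ are covered in $w'$.

Consider a letter of $x$ or $y$. If it lies in an invertible factor of $w$, then
that factor, with $r$ inserted if it meets both $x$ and $y$, is an invertible
factor of $w'$. Conversely, suppose that the letter lies in an invertible factor
$f$ of $w'$. If $f$ is disjoint from $r$, then $f$ is a factor of $x$ or of $y$.
Otherwise the union of $f$ and $r$ is an invertible factor $x'ry'$, and $x'y'$ is
an invertible factor of $w$ containing the letter.

So $w$ and $w'$ have the same uncovered letters. The canonical factorisation of
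$w'$ is therefore obtained from that of $w$ by inserting $r$ into one of the words
$u_i$, and $\nf(w)=\nf(w')$.
\end{proof}

We may thus speak of the normal form of an element of $M$.

A non-empty invertible word is \emph{minimal} if it has no non-empty proper
invertible prefix or, equivalently, no non-empty proper invertible suffix. Every
invertible word is a product of minimal words in a unique way. The minimal words
that appear in these factorisations of $r_1,\dots,r_k$ are the \emph{pieces} of
the presentation. A word is \emph{long} if it has at least two letters. The
\emph{interior} of a long word $ayb$, where $a,b\in A$, is the word $y$.

There are only finitely many pieces, but there may be infinitely many minimal
words. For instance, in the bicyclic monoid the only piece is $bc$, while $b^nc^n$
is minimal for all $n\geq 1$. The next lemma explains how all minimal words arise.

\begin{lem}\label{lem:minimal}
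A minimal word is either a piece of length one, or has the form $ayb$ with
$a,b\in A$, where $[y]=[y']$ for some piece $ay'b$.
\end{lem}

\begin{proof}
Let $P$ be the set of words of the two stated forms. It contains the pieces, and
all of its members are invertible.

We first check that the members of $P$ are minimal. The non-empty proper prefixes
of $ayb$ are the words $ap$ with $p$ a prefix of $y$. So it suffices to show that
the property
\begin{equation}\label{eq:prefix}
\text{$ap$ is invertible for some prefix $p$ of $y$}
\end{equation}
holds for $y\equiv y_1y_2$ if and only if it holds for $y\equiv y_1ry_2$, where $r$
is a relator. Each prefix of $y_1y_2$ is equal in $M$ to a prefix of $y_1ry_2$. The
converse is also true, except perhaps for the prefixes $y_1r'$ with
$r\equiv r'r''$. But if $ay_1r'$ is invertible, then so is $ay_1$, by
Lemma~\ref{lem:overlap} applied to $(ay_1)r'$ and $r'r''$. This proves the
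assertion about \eqref{eq:prefix}.

Next we show that $P^*$ is closed under inserting and deleting relators. Let
$w\equiv x_1\dots x_m$ with $x_i\in P$. By a \emph{cut} we mean one of the two ends
of $w$, or a position between consecutive words $x_i$. As the $x_i$ are minimal, a
prefix of $w$ is invertible if and only if it ends at a cut.

Relators belong to $P^*$, so inserting one at a cut gives a word in $P^*$.
Inserting one elsewhere replaces the interior of some $x_i$ by a word equal to it
in $M$, and again gives a word in $P^*$. Now let $w\equiv w_1rw_2$, with $r$ a
relator. If there is no cut inside $r$ or at either end of $r$, then $r$ lies in
the interior of some $x_i$, and $w_1w_2\in P^*$. Otherwise $r\equiv r'r''$ with
$w_1r'$ invertible. By Lemma~\ref{lem:overlap} the word $w_1$ is invertible, and
hence so is $w_1r$. Both ends of $r$ are therefore cuts, and $w_1w_2\in P^*$ in
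this case too.

It follows that $P^*$ contains every word that represents $1$. Given a minimal word
$x$, choose $x'$ with $[xx']=1$ and write $xx'\equiv x_1\dots x_m$ with $x_i\in P$.
Both $x$ and $x_1$ are the shortest non-empty invertible prefix of this word, so
$x\equiv x_1\in P$.
\end{proof}

\begin{definition}
The \emph{pattern} of a long minimal word $a_0ya_m$, where $a_0,a_m\in A$ and
$\nf(y)=(d_1,a_1,\dots,a_{m-1},d_m)$, is the sequence
$$
(a_0,d_1,a_1,\dots,a_{m-1},d_m,a_m).
$$
The pattern of a minimal word consisting of a single letter $a_0$ is $(a_0)$.
\end{definition}

Let $D\subseteq U$ be the finite set consisting of $1$ and the elements represented
by invertible factors of the relators. Proposition~\ref{pro:nf} and
Lemma~\ref{lem:minimal} give the finiteness statement on which the rest of the
paper depends.

\begin{cor}\label{cor:pattern}
Every minimal word $x$ has the same pattern as some piece. In particular, $[x]$ and
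all the entries $d_i$ of the pattern of $x$ belong to $D$, and $D$ generates $U$ as
a monoid.
\end{cor}

The patterns of the pieces also determine which sequences are normal forms.

\begin{lem}\label{lem:forbidden}
A sequence $s=(g_0,a_1,g_1,\dots,a_n,g_n)$, with $g_i\in U$ and $a_i\in A$, is a
normal form if and only if none of the sequences $(a_i,g_i,\dots,g_{j-1},a_j)$ with
$1\leq i\leq j\leq n$ is the pattern of a piece.
\end{lem}

\begin{proof}
Choose words $u_i$ representing $g_i$, and put $w\equiv u_0a_1u_1\dots a_nu_n$. By
Proposition~\ref{pro:nf}, $s$ is a normal form if and only if $s=\nf(w)$. This
happens if and only if none of the displayed letters $a_i$ is covered in $w$.

If $(a_i,g_i,\dots,a_j)$ is the pattern of a piece, then $a_iu_i\dots a_j$ is equal
in $M$ to that piece, and so $a_i$ is covered.

Conversely, suppose that a displayed letter is covered. Let $x$ be a shortest
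invertible factor of $w$ containing a displayed letter. Then $x$ is minimal. It
cannot begin inside some $u_i$, since by Lemma~\ref{lem:overlap} its overlap with
$u_i$ would be a non-empty proper invertible prefix. For the same reason it cannot
end inside some $u_j$. Hence $x\equiv a_iu_i\dots a_j$ for some $i\leq j$. By the
choice of $x$, no displayed letter is covered in the interior of $x$. So the
pattern of $x$ is $(a_i,g_i,\dots,a_j)$, and this is the pattern of a piece by
Corollary~\ref{cor:pattern}.
\end{proof}

\section{Deciding membership in rational subsets of special monoids}
\label{sec:rat}

This section contains our two general results on rational subsets.

\begin{theoremletter}\label{thm:rat}
Let $M$ be a finitely presented special monoid with group of units $U$. Then
$R\cap U\in\Rat(U)$ for every $R\in\Rat(M)$. Moreover, the following problems are
equivalent under polynomial-time Turing reductions:
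\begin{itemize}
\item[(i)] the rational subset membership problem for $U$;
\item[(ii)] the rational subset membership problem for $M$;
\item[(iii)] the rational intersection problem for $M$.
\end{itemize}
\end{theoremletter}

\begin{theoremletter}\label{thm:bool}
Let $M$ be a finitely presented special monoid with group of units $U$. Then
$\Rat(M)$ is a Boolean algebra if and only if $\Rat(U)$ is. The same equivalence
holds for effective Boolean algebras.
\end{theoremletter}

The monoid $M$ is fixed in both statements. So the finite set $D$ and the patterns
of the pieces may be built into our algorithms.

Let $\mathcal{A}$ be a finite automaton with state set $Q$, whose transitions are
labelled by letters of $A$. For $p,q\in Q$ put
$$
U_{pq}=\{[w] :\ \text{$w$ is invertible and labels a path from $p$ to $q$ in
$\mathcal{A}$}\}.
$$
We view a set $E\subseteq Q\times D\times Q$ as a set of labelled edges on $Q$. The
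\emph{value} of an $E$-path is the product in $U$ of its labels, the empty path
having value $1$. Both theorems will be deduced from the following proposition.

\begin{pro}\label{pro:saturate}
There is a set $E\subseteq Q\times D\times Q$ such that, for all $p,q\in Q$, the
values of the $E$-paths from $p$ to $q$ are exactly the elements of $U_{pq}$. In
particular $U_{pq}\in\Rat(U)$. The set $E$ can be computed from $\mathcal{A}$ in
polynomial time, given an oracle for the rational subset membership problem
for~$U$.
\end{pro}

\begin{proof}
Let $E$ be the smallest subset of $Q\times D\times Q$ that is closed under the
following two rules.
\begin{itemize}
\item[(S1)] If $d\in D$ is the value of an $E$-path from $p$ to $q$, then
$(p,d,q)\in E$.
\item[(S2)] Let $\lambda$ be a piece with pattern $(a_0,d_1,a_1,\dots,d_m,a_m)$.
Suppose that there is a path from $p$ to $q$ which alternately uses transitions of
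$\mathcal{A}$ and edges of $E$, with labels $a_0,d_1,a_1,\dots,d_m,a_m$ in this
order. Then $(p,[\lambda],q)\in E$.
\end{itemize}

We have $1\in U_{pp}$ and $U_{pq}U_{qs}\subseteq U_{ps}$ for all states $p,q,s$.
Also, the product of the entries of the pattern of $\lambda$ is $[\lambda]$. Hence
the set of all $(p,d,q)$ with $d\in D\cap U_{pq}$ is closed under both rules, and
so contains $E$. It follows that every $E$-path from $p$ to $q$ has its value in
$U_{pq}$. The reverse inclusion is the content of the next claim.

\begin{claim}
If an invertible word $w$ labels a path from $p$ to $q$ in $\mathcal{A}$, then
$[w]$ is the value of an $E$-path from $p$ to $q$.
\end{claim}

We use induction on the length of $w$. If $w$ is empty, take the empty path. If $w$
is non-empty and not minimal, then it is a product of two shorter invertible words,
and we concatenate the two $E$-paths given by induction.

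Suppose that $w$ is minimal. By Corollary~\ref{cor:pattern}, its pattern
$(a_0,d_1,\dots,d_m,a_m)$ is that of a piece $\lambda$. Thus
$$
w\equiv a_0u_1a_1\dots u_ma_m,
$$
where each $u_i$ is an invertible word shorter than $w$ and $[u_i]=d_i\in D$. Let
$p_i$ and $q_i$ be the states of the given path just before and just after $u_i$.
By induction $d_i$ is the value of an $E$-path from $p_i$ to $q_i$, so
$(p_i,d_i,q_i)\in E$ by (S1). Now (S2) gives $(p,[\lambda],q)\in E$. Since
$[\lambda]=[w]$, the claim is proved.

To compute $E$, begin with the empty set and apply the two rules until neither
produces a new edge. At most $|Q|^2|D|$ edges are added. At each stage the
instances of (S1) are found with at most $|Q|^2|D|$ oracle calls, each on an
automaton with state set $Q$. The instances of (S2) are found by searching a finite
graph for paths labelled by one of finitely many fixed sequences.
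\end{proof}

\subsection{Proof of Theorem~\ref{thm:rat}}

By Proposition~\ref{pro:nf}, two automata can be compared by synchronising them on
the uncovered letters and comparing the intervening factors in $U$.

\begin{proof}[Proof of Theorem~\ref{thm:rat}]
Let $R$ be defined by $\mathcal{A}$. Then $R\cap U$ is the union of the sets
$U_{pq}$ with $p$ initial and $q$ final, so it belongs to $\Rat(U)$ by
Proposition~\ref{pro:saturate}.

Problem (i) reduces to (ii) by replacing each generator of $U$ with a word over $A$
that represents it, and (ii) is a special case of (iii). It remains to reduce (iii)
to (i).

Let $R$ and $R'$ be defined by automata $\mathcal{A}$ and $\mathcal{A}'$ with state
sets $Q$ and $Q'$. Use Proposition~\ref{pro:saturate} to compute automata for the
corresponding sets $U_{pq}$ and $U'_{p'q'}$. Form a directed graph on $Q\times Q'$
with an edge from $(p,p')$ to $(q,q')$ whenever
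\begin{itemize}
\item[(a)] some letter labels both a transition from $p$ to $q$ in $\mathcal{A}$
and a transition from $p'$ to $q'$ in $\mathcal{A}'$, or
\item[(b)] $U_{pq}\cap U'_{p'q'}\neq\es$.
\end{itemize}
As $U$ is a group, each instance of (b) takes one oracle call. So the graph can be
built in polynomial time. We show that $R\cap R'\neq\es$ if and only if it contains
a path from a pair of initial states to a pair of final states.

Each edge supplies a path in $\mathcal{A}$ and a path in $\mathcal{A}'$ whose labels
are equal in $M$. So a path of the stated kind yields an element of $R\cap R'$.
Conversely, let $w$ and $w'$ be accepted by $\mathcal{A}$ and $\mathcal{A}'$, with
$[w]=[w']$. By Proposition~\ref{pro:nf} their canonical factorisations have the
form
$$
w\equiv u_0a_1u_1\dots a_nu_n,\qquad w'\equiv u'_0a_1u'_1\dots a_nu'_n,
$$
where $[u_i]=[u'_i]$ for all $i$. Cut two accepting paths at the corresponding
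places. Each pair $u_i,u'_i$ gives an edge of type (b), each letter $a_i$ gives an
edge of type (a), and together these edges form the required path.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bool}}

Here we partition $U$ into finitely many rational subsets, so that normal forms can
be handled as words over a finite alphabet.

\begin{proof}[Proof of Theorem~\ref{thm:bool}]
Suppose that $\Rat(M)$ is a Boolean algebra, and let $R\in\Rat(U)$. Then
$R\in\Rat(M)$, and $U\setminus R=(M\setminus R)\cap U$ belongs to $\Rat(U)$ by
Theorem~\ref{thm:rat}. If $\Rat(M)$ is effective, then rational subset membership
is decidable in $M$ and hence in $U$. So an automaton for $U\setminus R$ can be
computed by Proposition~\ref{pro:saturate}.

Conversely, suppose that $\Rat(U)$ is a Boolean algebra, and let $R\in\Rat(M)$ be
defined by $\mathcal{A}$. Let $\mathcal{F}$ be the finite family consisting of the
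sets $U_{pq}$ and the singletons $\{d\}$ with $d\in D$. Partition $U$ by putting
two elements in the same class when they lie in the same members of $\mathcal{F}$.
The set $\mathcal{B}$ of classes is finite, and each class is a rational subset of
$U$. Define the \emph{type} of a sequence $s=(g_0,a_1,g_1,\dots,a_n,g_n)$ to be the
word
$$
B_0a_1B_1\dots a_nB_n
$$
over the alphabet $\mathcal{B}\cup A$, where $B_i$ is the class of $g_i$.

Each element of $D$ forms a class by itself. So, by Lemma~\ref{lem:forbidden}, $s$
is a normal form if and only if its type avoids a certain finite set of factors.
Further, by Proposition~\ref{pro:nf}, a normal form $s$ represents an element of
$R$ if and only if there are states $p_0,q_0,\dots,p_n,q_n$ such that
\begin{itemize}
\item $p_0$ is initial and $q_n$ is final;
\item $B_i\subseteq U_{p_iq_i}$ for $0\leq i\leq n$;
\item $(q_{i-1},a_i,p_i)$ is a transition of $\mathcal{A}$ for $1\leq i\leq n$.
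\end{itemize}
This condition on the type of $s$ is recognised by a finite automaton. Hence there
is a regular language $K\subseteq\mathcal{B}(A\mathcal{B})^*$ such that a sequence
is the normal form of an element of $M\setminus R$ if and only if its type lies in
$K$. Take a rational expression for $K$, and replace each letter $B\in\mathcal{B}$
by the rational set $B$ and each letter $a\in A$ by $\{[a]\}$. The result is a
rational expression for $M\setminus R$.

If $\Rat(U)$ is effective, then rational subset membership is decidable in $U$, so
automata for the members of $\mathcal{F}$ are computable by
Proposition~\ref{pro:saturate}. We can then compute the classes as Boolean
combinations of these sets, together with the members of $\mathcal{F}$ containing
each class. Thus $K$, and with it an automaton for $M\setminus R$, can be computed.
\end{proof}

In view of Theorem~\ref{thm:groups}(i), we obtain the following.

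\begin{cor}
If a finitely presented special monoid has virtually free group of units, then its
rational subsets form an effective Boolean algebra. In particular, inclusion and
equality of rational subsets are decidable.
\end{cor}

\section{Applications of rational subset results to one-relation monoids}
\label{sec:appl}

\subsection{Special one-relation monoids}

For a monoid $\Mon\pre{A}{w=1}$, Adjan \cite{Adj} proved that the pieces can be
computed from $w$. He also proved that the group of units is the one-relator group
with one generator for each piece, whose relator is obtained by writing $w$ as a
product of pieces (see also \cite{Zh2}). So Theorem~\ref{thm:rat} converts the
rational subset membership problem for such a monoid into the same problem for an
explicit one-relator group.

\begin{exa}\label{exa:torus}
For $m\geq 1$ and $n\geq 2$, let
$$
M_{m,n}=\Mon\pre{a,b,c,d}{(ab)^m(cd)^n(ab)^m=1}.
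$$
The word $ab$ is a prefix and a suffix of the relator, so it is invertible. Hence
$(cd)^n$ is invertible, and therefore so is $cd$. Neither $a$ nor $c$ is
invertible, as one sees by mapping $a,c\mapsto s$ and $b,d\mapsto t$ in the
bicyclic monoid $\Mon\pre{s,t}{st=1}$. So the pieces are $ab$ and $cd$, and the
group of units is $\Gp\pre{x,y}{x^{2m}y^n=1}$.

This group is a central extension of the free product
$(\mathbb{Z}/2m\mathbb{Z})*(\mathbb{Z}/n\mathbb{Z})$ by $\mathbb{Z}$. It therefore
has a subgroup $F\times\mathbb{Z}$ of finite index, with $F$ a non-trivial free
group. By Theorems~\ref{thm:groups}(ii) and \ref{thm:rat}, the rational subset
membership problem for $M_{m,n}$ is decidable. The group of units contains
$\mathbb{Z}^2$, so these monoids are not covered by the virtually free case treated
in \cite{NB}.
\end{exa}

\subsection{Subspecial one-relation monoids}

A presentation $\Mon\pre{A}{u=v}$ is \emph{subspecial} if $v$ is both a proper
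prefix and a proper suffix of $u$; we allow $v$ to be empty. Lallement \cite{Lal}
showed that a one-relation presentation of a monoid with a non-identity idempotent
is subspecial, up to interchanging $u$ and $v$. By a \emph{subgroup} of a monoid we
mean a subsemigroup that is a group.

\begin{thm}\label{thm:subspecial}
Let $N=\Mon\pre{A}{u=v}$ be subspecial, with $A$ finite. From the presentation one
can compute a one-relator group $G$ which embeds in $N$, and whose rational subset
membership problem is equivalent to that of $N$. In particular, $N$ has decidable
rational subset membership problem if and only if all of its finitely generated
subgroups do.
\end{thm}

The proof uses the compression of one-relation monoids, which goes back to
Lallement \cite{Lal} and to Adjan and Oganesjan \cite{AO}. We recall the
construction. Assume that $v$ is non-empty, and let $\alpha$ be the shortest
non-empty word that is both a prefix and a suffix of $v$. No non-empty proper
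prefix of $\alpha$ is a suffix of $\alpha$, so distinct occurrences of $\alpha$ in
a word never overlap.

Let $C$ be the set of words that do not have $\alpha$ as a factor, and regard
$\Sigma=\alpha C$ as a new, possibly infinite, alphabet. By cutting at the
occurrences of $\alpha$, each word outside $C$ can be written uniquely as
$$
x\,s\,\alpha\,y\qquad(x,y\in C,\ s\in\Sigma^*).
$$
In particular $u\equiv u'\alpha$ and $v\equiv v'\alpha$ with $u',v'\in\Sigma^*$.
Occurrences of $u$ and $v$ in $xs\alpha y$ correspond exactly to occurrences of
$u'$ and $v'$ in $s$. It follows that a word of $C$ is equal in $N$ only to itself,
and that
\begin{equation}\label{eq:compress}
xs\alpha y=x's'\alpha y'\text{ in }N
\iff x\equiv x',\ y\equiv y'\text{ and }s=s'\text{ in }\Mon\pre{\Sigma}{u'=v'}.
\end{equation}

Let $\Sigma_1$ be the finite set of letters of $\Sigma$ that occur in $u'$, and put
$N'=\Mon\pre{\Sigma_1}{u'=v'}$. This presentation is again subspecial, and its
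relation is shorter than $u=v$. Letters outside $\Sigma_1$ are unaffected by the
relation $u'=v'$. So if
\begin{equation}\label{eq:free}
s\equiv s_0\tau_1s_1\dots\tau_ls_l\qquad
(s_i\in\Sigma_1^*,\ \tau_i\in\Sigma\setminus\Sigma_1),
\end{equation}
then the words equal to $s$ in $\Mon\pre{\Sigma}{u'=v'}$ are the words
$t_0\tau_1t_1\dots\tau_lt_l$ with $t_i\in\Sigma_1^*$ and $t_i=s_i$ in $N'$.

\begin{lem}\label{lem:compress}
With the notation above:
\begin{itemize}
\item[(i)] the rational subset membership problems for $N$ and $N'$ are equivalent;
\item[(ii)] every subgroup of $N'$ embeds in $N$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $L\subseteq\Sigma_1^*$ be regular and $s\in\Sigma_1^*$. By
\eqref{eq:compress}, $s$ is equal in $N'$ to a word of $L$ if and only if $s\alpha$
is equal in $N$ to a word of $L\alpha$. This gives one reduction.

For the other, let $L\subseteq A^*$ be regular and $w\in A^*$. If $w\in C$, we need
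only test whether $w\in L$. Otherwise write $w\equiv xs\alpha y$, with $s$ as in
\eqref{eq:free}, and let $\Sigma_2=\Sigma_1\cup\{\tau_1,\dots,\tau_l\}$. Compute an
automaton for the regular language
$$
L'=\{t\in\Sigma_2^* :\ xt\alpha y\in L\}.
$$
We must decide whether it accepts a word $t_0\tau_1t_1\dots\tau_lt_l$ with
$t_i\in\Sigma_1^*$ and $t_i=s_i$ in $N'$ for all $i$. There are finitely many
choices of the states before and after each $t_i$. For each choice, the conditions
on $t_0,\dots,t_l$ are independent instances of the rational subset membership
problem for $N'$.

(ii) Let $H$ be a non-trivial subgroup of $N'$. Its identity is represented by a
non-empty word $e\in\Sigma_1^*$. As a word over $A$, $e$ begins with $\alpha$. So by
\eqref{eq:compress}, if $t=t'$ in $N'$ then $te=t'e$ in $N$. We may therefore define
$\phi:H\to N$ by sending the element represented by $t$ to the element represented
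by $te$. If $t$ and $t'$ represent elements of $H$, then $tet'=tt'$ in $N'$, and so
$(te)(t'e)=tt'e$ in $N$. Thus $\phi$ is a homomorphism of semigroups. If $te=t'e$
in $N$, then $te\alpha=t'e\alpha$ in $N$, whence $t=te=t'e=t'$ in $N'$. So $\phi$
is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subspecial}]
Compression shortens the relation, so after finitely many steps we reach a special
one-relation monoid. Let $G$ be its group of units, for which Adjan's theorem
provides a one-relator presentation. By Lemma~\ref{lem:compress} and
Theorem~\ref{thm:rat}, the group $G$ embeds in $N$ and the two rational subset
membership problems are equivalent. For the last assertion, it remains to note that
a rational subset of a finitely generated subgroup of $N$ is, effectively, a
rational subset of $N$.
\end{proof}

\begin{exa}
Let $N=\Mon\pre{a,b,c}{abacacaba=a}$. Here $\alpha\equiv a$, and with $x\equiv ab$
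and $y\equiv ac$ we get $N'=\Mon\pre{x,y}{xyyx=1}$. Both generators are invertible,
so $N'$ is the Klein bottle group, which has $\mathbb{Z}^2$ as a subgroup of index
two. Hence $N$ has decidable rational subset membership problem.
\end{exa}

\section{Deciding membership in submonoids of special monoids}
\label{sec:sub}

We return to an arbitrary finitely presented special monoid. Our result on
submonoids reads as follows.

\begin{theoremletter}\label{thm:sub}
Let $M$ be a finitely presented special monoid with group of units $U$.
\begin{itemize}
\item[(i)] If every right invertible element of $M$ is invertible, then the
submonoid membership problem for $M$ is equivalent to the submonoid membership
problem for $U$.
\item[(ii)] Otherwise, the submonoid membership problem for $M$ is equivalent to
the rational subset membership problem for $U$, and hence to that for $M$.
\end{itemize}
\end{theoremletter}

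The two cases can be read off from the pieces. The first letter of a long piece is
right invertible but not invertible. Suppose, on the other hand, that no piece is
long. Then every letter occurring in a relator is invertible. Let $X$ be the set of
the remaining letters. The number of occurrences of letters from $X$ defines a
homomorphism from $M$ to $(\mathbb{N},+)$. So a right invertible word contains no
letter from $X$, and is invertible. Thus case (ii) holds precisely when there is a
long piece.

\subsection{Mismatches inside a long piece}

Suppose that there is a long piece $\lambda$, and write
$$
\lambda\equiv a\,u\,\gamma,
$$
where $a\in A$ and $u$ is the longest invertible prefix, possibly empty, of the
rest of $\lambda$. The word $\gamma$ is non-empty, as $\lambda$ has no non-empty
proper invertible suffix. We shall use the following properties:
\begin{itemize}
\item $a$ is not left invertible, since it is right invertible and not invertible;
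\item $\gamma$ is left invertible, and has no non-empty invertible prefix.
\end{itemize}
The next lemma says that if $u$ is replaced by almost any other unit, then no
context can make the resulting word invertible.

\begin{lem}\label{lem:mismatch}
Let $z$ be an invertible word. If $az\gamma$ is a factor of an invertible word,
then $[z]\in D$.
\end{lem}

\begin{proof}
Since $1\in D$, we may assume that $z$ is non-empty. Fix an occurrence of
$az\gamma$ in an invertible word $w$, and let $c$ be the first letter of $\gamma$.
Below, $a$, $z$ and $c$ refer to this occurrence.

We claim that an invertible factor $f$ of $w$ contains $a$ if and only if it
contains $c$. Suppose that $f$ contains $a$ but not $c$. Then $f\equiv f'az'$ for a
prefix $z'$ of $z$. By Lemma~\ref{lem:overlap} the word $f'a$ is invertible, so $a$
is left invertible, a contradiction. Suppose next that $f$ contains $c$ but not
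$a$. Then $f\equiv z''f''$, where $z''$ is a suffix of $z$ and $f''$ begins at $c$.
By Lemma~\ref{lem:overlap} the word $f''$ is invertible. It cannot be a prefix of
$\gamma$, so $\gamma$ is a prefix of $f''$. But then $\gamma$ is right invertible
and hence invertible, which is again a contradiction. This proves the claim.

Let $x$ be a shortest invertible factor of $w$ containing $a$. Then $x$ is minimal.
By the claim it contains $azc$, so $z$ lies in the interior $y$ of $x$. By the
choice of $x$, no invertible factor of $y$ contains $a$, and by the claim none
contains $c$. So each of the two letters adjacent to $z$ either lies outside $y$ or
is not covered in $y$. Thus $z$ is one of the invertible words in the canonical
factorisation of $y$. This means that $[z]$ is an entry of the pattern of $x$, and
so $[z]\in D$ by Corollary~\ref{cor:pattern}.
\end{proof}

\begin{lem}\label{lem:states}
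Suppose that there is a long piece and that $U$ is infinite. For every finite set
$Q$ there are elements $\alpha_p,\beta_p\in M$, $p\in Q$, such that
\begin{itemize}
\item[(i)] $\alpha_p\beta_p=1$ for all $p\in Q$;
\item[(ii)] if $p\neq q$, then the ideal $M\alpha_p\beta_qM$ contains no unit.
\end{itemize}
Words representing these elements can be computed with an oracle for the word
problem of $U$.
\end{lem}

\begin{proof}
Choose elements $h_p\in U$, $p\in Q$, such that
$$
h_ph_q^{-1}[u]\notin D\quad\text{whenever }p\neq q.
$$
They can be chosen one at a time, since each earlier choice excludes only finitely
many elements of the infinite group $U$. With the oracle they can be found by
enumerating $U$. Now put
$$
\alpha_p=[a]h_p,\qquad \beta_p=h_p^{-1}[u][\gamma][\lambda]^{-1}.
$$
Then $\alpha_p\beta_q=[a](h_ph_q^{-1}[u])[\gamma][\lambda]^{-1}$. For $p=q$ this is
$1$. For $p\neq q$, statement (ii) follows by applying Lemma~\ref{lem:mismatch} to
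a word $z$ representing $h_ph_q^{-1}[u]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sub}}

In case (i) a target element bounds the number of non-invertible generators that
can be used to express it. In case (ii) we use Lemma~\ref{lem:states} to simulate
an automaton.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
(i) The problem for $U$ is a special case of the problem for $M$. For the converse,
recall that no piece is long, and let $X$ be as above. The uncovered letters of any
word are exactly its letters from $X$, so canonical factorisations can be read off
directly.

Let a finite set $Y\subseteq M$ and an element $g\in M$ be given, and let
$(g_0,a_1,\dots,a_n,g_n)$ be the normal form of $g$. Put $S=\Mon\gen{Y\cap U}$. Each
element of $Y\setminus U$ involves a letter from $X$. So $g\in\Mon\gen{Y}$ if and
only if
\begin{equation}\label{eq:product}
g\in Sy_1S\dots y_lS
\end{equation}
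for some $l\leq n$ and $y_1,\dots,y_l\in Y\setminus U$. There are finitely many
such sequences, and we test each of them.

Any two of the displayed copies of $S$ are separated by a letter from $X$, so they
contribute to different entries of the normal form. By Proposition~\ref{pro:nf},
condition \eqref{eq:product} therefore says that the letters from $X$ in
$y_1\dots y_l$ are $a_1,\dots,a_n$, and that each $g_i$ satisfies a single
condition of the form $g_i=h$ or $g_i\in hSh'$. Here $h,h'\in U$ are read off from
the canonical factorisations of $y_1,\dots,y_l$. These conditions can be written as
$h^{-1}g_i\in\{1\}$ and $h^{-1}g_i(h')^{-1}\in S$, so they are instances of the
submonoid membership problem for $U$.

(ii) By Theorem~\ref{thm:rat}, the submonoid membership problem for $M$ reduces to
the rational subset membership problem for $U$. If $U$ is finite, then both are
decidable. So assume that $U$ is infinite, and that we have an oracle for submonoid
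membership in $M$. Applying it to the trivial submonoid solves the word problem
of~$U$.

Let $R\in\Rat(U)$. We may assume that $R$ is given by an automaton with state set
$Q$, with transitions $(p,g,q)$ labelled by elements $g\in U$, and with one initial
state $i$ and one final state $f\neq i$. Compute elements $\alpha_p,\beta_p$ as in
Lemma~\ref{lem:states}, and set
$$
T=\Mon\gen{\beta_p\,g\,\alpha_q :\ (p,g,q)\text{ is a transition}}\leq M.
$$
It suffices to prove that, for all $h\in U$,
\begin{equation}\label{eq:code}
h\in R\iff\beta_i\,h\,\alpha_f\in T.
\end{equation}

If $h\in R$, multiply the generators of $T$ along an accepting path whose labels
have product $h$. This path is non-empty, and by Lemma~\ref{lem:states}(i) the
result is $\beta_ih\alpha_f$.

Conversely, suppose that $\beta_ih\alpha_f$ is the product of the generators
corresponding to transitions $(p_1,g_1,q_1),\dots,(p_l,g_l,q_l)$. Multiply on the
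left by $\alpha_i$ and on the right by $\beta_f$. If $l=0$ we get
$h=\alpha_i\beta_f$, contrary to Lemma~\ref{lem:states}(ii). So $l\geq 1$ and
$$
h=(\alpha_i\beta_{p_1})\,g_1\,(\alpha_{q_1}\beta_{p_2})\,g_2\cdots
g_l\,(\alpha_{q_l}\beta_f).
$$
Since $h$ is a unit, Lemma~\ref{lem:states}(ii) forces $p_1=i$, $q_l=f$ and
$q_j=p_{j+1}$ for $1\leq j<l$. So the transitions form an accepting path, and
$h=g_1\dots g_l\in R$. This proves \eqref{eq:code}.
\end{proof}

\begin{rmk}
The submonoid $T$ depends on $R$ but not on $h$. So in case (ii), if $U$ has a fixed
rational subset with undecidable membership, then $M$ has a fixed finitely
generated submonoid with undecidable membership.
\end{rmk}

\section{An undecidability result for the submonoid membership problem}
\label{sec:undec}

We can now answer the second question from the introduction.

\begin{thm}\label{thm:undec}
There is a finitely presented special monoid with undecidable submonoid membership
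problem whose group of units has decidable submonoid membership problem.
\end{thm}

\begin{proof}
Let $G$ be the nilpotent group from Theorem~\ref{thm:groups}(iii). Finitely
generated nilpotent groups are finitely presented, so $G$ has a finite special
monoid presentation $\Mon\pre{A}{r_1=1,\dots,r_k=1}$. Take new letters $b,c$ and
let
$$
M=\Mon\pre{A,b,c}{r_1=1,\dots,r_k=1,\ bc=1}.
$$
Sending each letter of $A$ to $1$ maps $M$ onto the bicyclic monoid. So $b$ is right
invertible but not invertible, and the pieces are the letters of $A$ together with
$bc$. By Corollary~\ref{cor:pattern}, the group of units of $M$ is generated by the
image of $A$. Sending $b$ and $c$ to $1$ gives a left inverse to the natural map
$G\to M$. Hence the group of units is isomorphic to $G$, and has decidable
submonoid membership problem. On the other hand, by Theorem~\ref{thm:sub}(ii) the
submonoid membership problem for $M$ is equivalent to the rational subset
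membership problem for $G$, which is undecidable.
\end{proof}

This construction uses many defining relations, and we do not know whether one
would suffice.

\begin{prb}
Is there a monoid $\Mon\pre{A}{w=1}$ with undecidable submonoid membership problem
whose group of units has decidable submonoid membership problem?
\end{prb}

By Theorem~\ref{thm:sub}, the group of units of such a monoid would be a one-relator
group in which submonoid membership is decidable and rational subset membership is
not.

\end{document}
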